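\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dbar}{\bar\partial}

\theoremstyle{plain}
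\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{Eigenvalues of Brownian Motion on Complex Simple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Segal-Bargmann transform of a compact Lie group $K$ takes values in the holomorphic $L^2$ space of a heat kernel measure $\mu_{s,\tau}$ on $K_\C$. We determine the limiting eigenvalue distributions of a sample from this measure, for every sequence of simple groups and irreducible representations of growing dimension. On $\SO(N,\C)$ and $\Sp(N,\C)$ the limit is the Brown measure of the free multiplicative Brownian motion. This is the orthogonal and symplectic form of a conjecture of Biane, proved for $\GL(N,\C)$ by Brailovskaya, Cook, Kemp, and Parraud. In general, the eigenvalues follow the Brown measure of the limiting operator if and only if the ratio of the Casimir eigenvalue to that of the adjoint representation stays bounded. When this ratio and the rank both diverge, the limiting operator is normal with a log-normal law, but the eigenvalues converge to a different log-normal law. For Hall's original transform, the variance of the logarithm is exactly halved.
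\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The classical Segal-Bargmann transform}\label{sec:classical}

This paper concerns the eigenvalues of the random matrices that appear in the range of the Segal-Bargmann transform. We first recall the commutative case, which will return as a limit. On $\R$, the transform of Bargmann and Segal \cite{Bargmann,Segal} runs the heat equation for a time $s>0$ and continues the solution analytically. On the circle, the same procedure gives
\begin{equation}\label{eq:circle}
u^m\longmapsto e^{-sm^2/2}z^m,\qquad m\in\Z .
\end{equation}
This map is an isometry if $u$ has the wrapped Gaussian law of variance $s$ and $z=e^Z$, where $Z$ is a rotation invariant complex Gaussian with $\E|Z|^2=s$. The measure on the complexified circle is thus log-normal.

\subsection{Main definitions and theorems}

Hall \cite{Hall} constructed the transform for every compact Lie group $K$, and Driver, Hall, and Kemp \cite{DHKcomplex} allowed the time to be complex. Throughout, we fix
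\[
s>0,\qquad \tau\in\C,\qquad |s-\tau|<s .
\]
The transform $\mathbf B_{s,\tau}$ is unitary from $L^2(K,\rho_s)$ onto the holomorphic functions in $L^2(K_\C,\mu_{s,\tau})$, where $\rho_s$ and $\mu_{s,\tau}$ are heat kernel measures (see Section \ref{sec:background}). Hall's case is $\tau=s$.

On $\U(N)$, the transform converges as $N\to\infty$ to Biane's free transform \cite{Biane,Cebron,DHK}. A sample from $\mu_{s,\tau}$ converges in $*$-moments to the free multiplicative Brownian motion $b_{s,\tau}$ \cite{Cebron,Kemp,BCC}. Chan \cite{Chan} showed that the transforms on $\SO(N)$, $\SU(N)$, and $\Sp(N)$ have the same limit.

The samples are not normal, so their limiting $*$-moments do not determine their eigenvalues. The standard prediction is that the eigenvalues follow the \emph{Brown measure} of the limiting operator. We write $\Br(x)$ for the Brown measure of $x$; for a matrix, it is the empirical eigenvalue distribution. The measure
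\[
\beta_{s,\tau}:=\Br(b_{s,\tau})
\]
is computed explicitly in \cite{DHKBrown,HallHo}. Our first theorem confirms the prediction on the complex classical groups.

\begin{theorem}\label{thm:classical}
Let $G_N$ be $\SO(N,\C)$, $\SL(N,\C)$, or $\Sp(N,\C)$, with the inner products of Notation \ref{not:classical}, and let $g_N\in G_N$ have law $\mu_{s,\tau}$. Then $\Br(g_N)\to\beta_{s,\tau}$ weakly in probability.

More generally, let $A_N\in G_N$ be deterministic, with $\sup_N\|A_N^{\pm1}\|<\infty$, and suppose that $A_N$ converges in $*$-moments to $a$. Then $\Br(A_Ng_N)\to\Br(ab_{s,\tau})$ weakly in probability, where $a$ is $*$-free from $b_{s,\tau}$.
\end{theorem}

The proof of Theorem \ref{thm:classical} is in Section \ref{sec:eig}.

A group becomes a matrix group only once a representation is chosen. We now allow every choice of simple group and irreducible representation.

\begin{definition}\label{def:T}
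Let $K$ be compact, simple, and simply connected. Let $\pi$ be a nontrivial irreducible unitary representation, extended holomorphically to $K_\C$. Given an $\Ad$-invariant inner product with orthonormal basis $\{X_a\}$, define $c(\pi)>0$ by $\sum_a\pi(X_a)^2=-c(\pi)I$. The {\bf relative Casimir}
\[
k(\pi):=\frac{2c(\pi)}{c(\Ad)}
\]
does not depend on the inner product. The {\bf heat kernel matrix} of $\pi$ is $T=\pi(g)$, where $g$ has law $\mu_{s,\tau}$ for the inner product with $c(\pi)=1$.
\end{definition}

This normalization gives $\E[T^*T]=e^{\Real\tau}I$ for every $\pi$. For the defining representations it agrees with that of \cite{Chan,DHK} up to a factor $1+O(1/N)$.

For $\sigma\ge|s-\tau|$, let $\Lambda_\sigma$ be the law of $e^Z$, where $Z$ is a centered complex Gaussian with $\E|Z|^2=\sigma$ and $\E Z^2=\tau-s$. Set
\begin{equation}\label{eq:sprime}
s':=\frac{s^2+|s-\tau|^2}{2s}<s .
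\end{equation}
We write $\nu^{\circledast k}$ for the law of a product of $k$ independent samples from $\nu$.

Consider any sequence $(K_N,\pi_N)$ with $\dim\pi_N\to\infty$. It has a subsequence of one of the three types below, so our main result describes all possible limits.

\begin{theorem}\label{thm:main}
Let $T_N$ be the heat kernel matrix of $(K_N,\pi_N)$, where $\dim\pi_N\to\infty$.
\begin{enumerate}
\item[\textup{(I)}] Suppose that $k(\pi_N)\to k<\infty$. Then $k$ is a positive integer, the $*$-moments of $T_N$ converge in probability to those of $b_{s/k,\tau/k}^{\otimes k}$, and
\[
\Br(T_N)\longrightarrow\beta_{s/k,\tau/k}^{\circledast k}=\Br\big(b_{s/k,\tau/k}^{\otimes k}\big)\qquad\text{weakly in probability.}
\]
\item[\textup{(II)}] Suppose that $k(\pi_N)\to\infty$ and $\operatorname{rank}K_N\to\infty$. Then the $*$-moments of $T_N$ converge in probability to those of a normal operator with law $\Lambda_s$, whereas
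\[
\Br(T_N)\longrightarrow\Lambda_{s'}\qquad\text{weakly in probability.}
\]
\item[\textup{(III)}] Suppose that $K_N=K$ is fixed and that the direction of the highest weight of $\pi_N$ converges. Then the expected $*$-moments of $T_N$ converge to those of a normal operator with law $\Lambda_s$. The measure $\Br(T_N)$ converges in law to the random measure $\nu_H$ of \eqref{eq:nuH}, and $\E\int|z|^2\,d\nu_H<\int|z|^2\,d\Lambda_s$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:iff}
Suppose that $\dim\pi_N\to\infty$ and that the expected $*$-moments of $T_N$ converge to those of an operator $x$. Then
\[
\E\Br(T_N)\to\Br(x)\ \text{weakly}\qquad\Longleftrightarrow\qquad\sup_Nk(\pi_N)<\infty .
\]
\end{cor}

Part (I) is proved in Section \ref{sec:bounded}. Parts (II) and (III) and the corollary are proved in Section \ref{sec:unbounded}.

\begin{example}
Adjoint representations of growing rank are of type (I), with $k=2$. The spin representation of $\operatorname{Spin}(2N+1)$ has $k(\pi)\sim N/4$ and is of type (II). The $j$th exterior power of $\SU(N)$ has $k(\pi)=j(N-j)(N+1)/N^2$. The Brown measure prediction is therefore correct for fixed $j$, and it fails as soon as $\min(j,N-j)\to\infty$, however slowly. If $\tau=s$, then $s'=s/2$.
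\end{example}

The law $\Lambda_s$ is the measure $\mu_{s,\tau}$ of the circle. Our last result, proved in Section \ref{sec:moments}, shows that the transform itself converges to the complex-time version of \eqref{eq:circle}.

\begin{theorem}\label{thm:SB}
Suppose that $k(\pi_N)\to\infty$, and normalize so that $c(\pi_N)=1$. For $m\in\Z$, let $F_N(g)=\pi_N(g)^m$. Then, with $\mathbf B_{s,\tau}$ applied entrywise and with the normalized Hilbert-Schmidt norm on matrices,
\[
\big\|\mathbf B_{s,\tau}F_N-e^{-\tau m^2/2}F_N\big\|_{L^2(\mu_{s,\tau})}\longrightarrow0 .
\]
\end{theorem}

\begin{remark}
Convergence of the eigenvalues on $\GL(N,\C)$ goes back to a conjecture of Biane and was proved by Brailovskaya, Cook, Kemp, and Parraud \cite{BCKP}. Their theorem implies the $\SL(N,\C)$ case of Theorem \ref{thm:classical}, since the two processes differ by a scalar factor tending to $1$. It also gives almost sure convergence and covers the boundary $|s-\tau|=s$, neither of which we treat. Their proof approximates a short increment of the process by an additive Gaussian perturbation. For polynomials in Gaussian matrices, convergence to the Brown measure is proved in \cite{Han,CKMYZ}. Our argument does not use these results.
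\end{remark}

\begin{remark}
We follow Girko's Hermitization method, as presented in \cite{BC}. That noise restores the Brown measure is a theme of \'Sniady \cite{Sniady}. Our bound on small singular values is a finite-dimensional, non-normal counterpart of the H\"older estimates under finite free Fisher information in \cite{MSY,BM}. The orthogonal group needs an extra step, and the obstruction there is the one found by Rudelson and Vershynin \cite{RV}. The relation between large representations of a fixed group and orbit measures, used in type (III), is classical \cite{Heckman,CS}.

Type (II) requires a central limit theorem for weights that holds for all highest weights at once. It rests on the following observation. Every projection of the elliptic law is semicircular, so the characteristic function of the logarithms of the eigenvalues can be compared with a character of Brownian motion on the \emph{compact} group. The mean of that character is known exactly.
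\end{remark}

\section{Background}\label{sec:background}

This section defines the heat kernel measures, fixes notation, and lists the facts from free probability that we quote.

\subsection{Heat kernels on Lie groups}

Let $K$ be compact and connected, and let $\{X_a\}$ be an orthonormal basis of its Lie algebra $\kk$ for an $\Ad$-invariant inner product. On $K_\C$, let $\partial_a$ and $\dbar_a$ be the holomorphic and antiholomorphic parts of the left-invariant vector field of $X_a$. Put $\zeta=s-\tau$. The operator of \cite{DHKcomplex,Chan} is
\begin{equation}\label{eq:A}
\cA=\sum_a\big(\zeta\,\partial_a^2+\bar\zeta\,\dbar_a^2+2s\,\partial_a\dbar_a\big).
\end{equation}
The diffusion with generator $\frac12\cA$ started at the identity solves
\[
dB_r=B_r\circ dW_r,\qquad W_r=\sum_aW^a_rX_a,
\]
where the $W^a$ are independent complex Brownian motions with $\E|W^a_r|^2=sr$ and $\E(W^a_r)^2=\zeta r$. The law of $B_1$ is $\mu_{s,\tau}$. For $\tau=0$, the same equation defines Brownian motion on $K$, and the law of $B_1$ is $\rho_s$. Since $|\zeta|<s$, the operator $\cA$ is the Laplacian of a left-invariant Riemannian metric on the unimodular group $K_\C$.

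Rescaling the inner product rescales time. Thus, for \emph{any} invariant inner product, the heat kernel matrix of $\pi$ has the law of $\pi(B_{1/c(\pi)})$.

Let $\Delta=\sum_a\partial_a^2$. If the entries of $F$ are matrix coefficients of a finite-dimensional holomorphic representation, then $\mathbf B_{s,\tau}F=e^{\tau\Delta/2}F$, and by \cite[Theorem 1.6]{DHKcomplex}
\begin{equation}\label{eq:isometry}
\|e^{\tau\Delta/2}F\|_{L^2(\mu_{s,\tau})}=\|F\|_{L^2(\rho_s)} .
\end{equation}

We write $g\mapsto g^*$ for the antiholomorphic anti-automorphism of $K_\C$ that restricts to inversion on $K$, so that $\pi(g^*)=\pi(g)^*$. Fix a maximal torus with Lie algebra $\ttt$. Every $Z\in\kk_\C$ is $K$-conjugate to an element $H+Z_+$, with $H\in\ttt_\C$ and $Z_+$ a sum of positive root vectors. We call $H$ a \emph{diagonal part} of $Z$. In every representation, $\pi(Z)$ and $\pi(H)$ have the same eigenvalues. Likewise, each $g\in K_\C$ has a diagonal part in the complexified torus.

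\subsection{Notation and definitions}

We write $\tr$ for the trace normalized by $\tr I=1$, $\|\cdot\|$ for the operator norm, and $\|A\|_p=(\tr|A|^p)^{1/p}$. If $\kk$ is simple, its invariant inner products are proportional, and hence
\begin{equation}\label{eq:index}
\tr\big(\pi(X)^*\pi(X')\big)=\frac{c(\pi)}{\dim\kk}\,\langle X,X'\rangle,\qquad X,X'\in\kk .
\end{equation}

\begin{notation}\label{not:classical}
The groups $\SO(N)$, $\U(N)$, and $\SU(N)$ act on $\C^n$ with $n=N$, and $\Sp(N)$ acts on $\C^n$ with $n=2N$. We assume $n\ge5$. As in \cite{Chan}, we take $\langle X,X'\rangle=n^2\tr(X^*X')$ for $\U$ and $\SU$, and half of this for $\SO$ and $\Sp$. Set
\[
(\alpha,\delta)=(1,0),\ (-1,0),\ (0,0),\ (0,1)\qquad\text{for }\SO,\ \Sp,\ \U,\ \SU,\text{ respectively.}
\]
Put $A^\#=A^\intercal$ for $\SO$, and $A^\#=\Omega A^\intercal\Omega^{-1}$ for $\Sp$, where $\Omega$ is the standard symplectic matrix. The map $\#$ preserves traces and positivity, and $g^\#=g^{-1}$ on the complexified group. The defining representation has Casimir eigenvalue $c_0=1-\alpha/n-\delta/n^2$. For the three simple families, $c(\Ad)=2-4\alpha/n$.
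\end{notation}

An \emph{operator} is an element $x$ affiliated with a von Neumann algebra with a faithful normal tracial state $\varphi$, and having finite moments of all orders. Its Brown measure is the probability measure with
\[
\int\log|z-\xi|\,d\Br(x)(z)=\varphi(\log|x-\xi|),\qquad\xi\in\C
\]
(see \cite{HS}). If $x$ is normal, this is its spectral distribution.

Let $w_r$ be a complex linear combination of two free semicircular Brownian motions, with $\varphi(w_r^*w_r)=sr$ and $\varphi(w_r^2)=-\zeta r$. The operator $b_{s,\tau}$ is the value at time $1$ of the solution to
\[
db=b\,dw-\tfrac12\zeta\,b\,dr,\qquad b(0)=1 .
\]
It is bounded and invertible. We use three known facts.

\begin{enumerate}
\item[(F1)] For $K=\U(N)$, the $*$-moments of $W_1$ converge to those of $w_1$ \cite{Voiculescu}. If $A_N$ is bounded and converges in $*$-moments to $a$, then those of $A_NB_r$ converge to those of $ab_{rs,r\tau}$, with $a$ $*$-free from $b_{rs,r\tau}$ \cite{Cebron,Kemp,BCC}.
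\item[(F2)] $\Br(w_1)$ is the elliptic law \cite{BL}. That is, it is the law of
\[
\Xi=\sqrt s\,\Theta-\zeta\,\overline\Theta/\sqrt s,
\]
where $\Theta$ is uniform on the unit disc. Hence $\E\,\Xi^2=-\zeta$ and $\E|\Xi|^2=s'$, and every nonzero real linear functional of $\Xi$ is semicircular.
\item[(F3)] For bounded $x$, we have $\Br(x^{\otimes k})=\Br(x)^{\circledast k}$. This follows from \cite[Theorems 4.1 and 7.1]{Schultz}. There, commuting operators $x_1,\dots,x_k$ are shown to have a joint Brown measure, whose image under a polynomial $q$ is $\Br(q(x_1,\dots,x_k))$. The mass of a rectangle is the trace of the meet of the Haagerup-Schultz projections of the $x_j$. For operators in distinct tensor factors, the joint measure is therefore the product measure.
\end{enumerate}

\section{Eigenvalues on $\SO(N,\C)$, $\SL(N,\C)$, and $\Sp(N,\C)$}

In this section we prove Theorem \ref{thm:classical}, together with a short-time version needed for type (II). We work in the defining representation. Let $0<r_N\le2$ and $r_N\to r_\infty$, and put
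\[
Y_N=\frac{A_NB_{r_N}-I}{\sqrt{r_N}} .
\]
We treat two situations together.
\begin{enumerate}
\item[(i)] $r_\infty>0$, $A_N$ is as in Theorem \ref{thm:classical}, and $y:=(ab_{r_\infty s,r_\infty\tau}-1)/\sqrt{r_\infty}$.
\item[(ii)] $r_\infty=0$, $A_N=I$, and $y:=w_1$.
\end{enumerate}

\subsection{Magic formulas and moments}

The magic formulas of \cite{DHK,Chan} can be written for all four families as
\begin{align}
\sum_aX_a^*AX_a&=\tr(A)I-\frac\alpha nA^\#-\frac\delta{n^2}A,\label{eq:magic1}\\
\sum_a\tr(X_aA)X_a&=\frac1{n^2}\big(-A+|\alpha|A^\#+\delta\tr(A)I\big).\label{eq:magic2}
\end{align}
Since the $X_a$ are orthogonal and $\|X_a\|_2^2\le2/n^2$, Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_a|\tr(AX_a)|^2\le\frac2{n^2}\|A\|_2^2 .
\end{equation}
The next two lemmas use only $|\zeta|\le s$, so they also hold for $\tau=0$.

\begin{lemma}\label{lem:norm}
There are $C,r_0>0$, depending only on $s$, such that for $r\le r_0$,
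\[
\PP\Big(\sup_{r'\le r}\|B_{r'}-I\|>C\sqrt r\Big)\le4e^{-n}.
\]
Moreover, $\|W_1\|$ and $\|B_{r_N}^{\pm1}\|$ are bounded by a constant with probability tending to $1$.
\end{lemma}

\begin{proof}
In It\^o form, $dB=B\,dW-\frac12\zeta c_0B\,dr$. Stop the process when $\|B-I\|$ reaches $1$. Let $v,v'$ be unit vectors. By \eqref{eq:bessel}, the real and imaginary parts of $\int v'^*B\,dW\,v$ have quadratic variation at most $8sr/n$ at time $r$. By the exponential martingale inequality, this integral exceeds $\sqrt{320sr}$ in modulus before time $r$ with probability at most $4e^{-10n}$.

Let $v$ and $v'$ range over a $\frac14$-net of the unit sphere. There are at most $9^{4n}\le e^{9n}$ pairs. Outside an event of probability $4e^{-n}$, the stopped process therefore satisfies $\|B-I\|\le2\sqrt{320sr}+2sr$ up to time $r$. For small $r_0$ this is at most $\frac12$, so the process has not been stopped.

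The same net argument bounds $W_1$. Finally, $B_{r_N}$ is a product of $\lceil2/r_0\rceil$ increments, each within $\frac12$ of $I$ with probability at least $1-4e^{-n}$.
\end{proof}

\begin{lemma}\label{lem:moments}
There is a constant $L$ with $\PP(\|Y_N\|\le L)\to1$. The $*$-moments of $Y_N$ converge in probability to those of $y$.
\end{lemma}

\begin{proof}
The norm bound follows from Lemma \ref{lem:norm}. For the moments, we use the trace polynomial method of \cite{DHK,Chan}.

Consider first (i). Let $\mathscr W_m$ be the finite-dimensional space of formal polynomials in normalized traces of words in $g^{\pm1},(g^*)^{\pm1}$, of total length at most $m$. The derivatives of the letters are
\begin{equation}\label{eq:letters}
\partial_ag=gX_a,\quad\partial_ag^{-1}=-X_ag^{-1},\quad\dbar_ag^*=-X_ag^*,\quad\dbar_a(g^*)^{-1}=(g^*)^{-1}X_a,
\end{equation}
and the other derivatives vanish. For $\SO$ and $\Sp$, the map $\#$ sends a word to its inverse, which is a word of the same length. By \eqref{eq:magic1} and \eqref{eq:magic2}, $\frac12\cA$ is therefore represented on $\mathscr W_m$ by $\cL_0+n^{-1}\cL_1+n^{-2}\cL_2$, with $\cL_j$ independent of $n$.

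The operator $\cL_0$ comes only from the term $\tr(A)I$ in \eqref{eq:magic1}, with both derivatives falling on the same trace. So it is a derivation, and it is the same for all four families. The equation for $B$ is linear, so It\^o's formula gives, for $f\in\mathscr W_m$,
\[
\E f(A_NB_{r_N})=(e^{r_\infty\cL_0}f)(A_N)+o(1).
\]
The right side is unchanged if we view $A_N$ in $\GL(n,\C)$ and take $K=\U(n)$. Hence (F1) identifies the limit. Since $e^{r_\infty\cL_0}$ is multiplicative, the variances tend to $0$.

In (ii), the same argument applies to words in $W_1$ and $W_1^*$, with $W_1^\#=-W_1$. It shows that $W_1\to w_1$ in $*$-moments in probability. It\^o's isometry gives $\E\|B_r-I\|_2^2=O(r)$, and then $\E\|B_r-I-W_r\|_2^2=O(r^2)$, uniformly in $n$. Thus $Y_N-W_{r_N}/\sqrt{r_N}$ tends to $0$ in $\|\cdot\|_2$ in probability. Both matrices are bounded in norm with high probability, and the second has the law of $W_1$. The claim follows.
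\end{proof}

\subsection{Derivative formulas and small singular values}

\begin{lemma}\label{lem:ibp}
There is $C_0=C_0(s,\tau)$ with the following property. Let $g=AB_r$, where $A\in K_\C$ and $0<r\le2$, and put $\Phi=C_0/r$. If $f$ is smooth and real, has bounded gradient, and satisfies $\sum_a\dbar_a\partial_af\ge0$, then
\[
\E\sum_a\dbar_a\partial_af(g)\le n\sqrt\Phi\,\Big(\E\sum_a|\partial_af(g)|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By left invariance we may take $A=I$. Give $K_\C$ the complete metric whose Laplacian is $\cA$. It is comparable to the Hermitian extension of $\langle\cdot,\cdot\rangle$, with constants depending only on $(s,\tau)$. For a unimodular group with orthonormal frame $\{e_i\}$, we have by \cite[7.38]{Besse}
\[
\operatorname{Ric}(Z,Z)=-\tfrac12\|\ad Z\|_{HS}^2-\tfrac12\Tr(\ad Z)^2+\tfrac14\sum_{i,j}\langle[e_i,e_j],Z\rangle^2\ge-\|\ad Z\|_{HS}^2 .
\]
In the Hermitian metric, $\|\ad Z\|_{HS}^2=2c(\Ad)|Z|^2\le6|Z|^2$. Hence $\operatorname{Ric}\ge-C$, uniformly in $n$.

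Let $\mu$ be the density of $B_r$. The real dimension of $K_\C$ is at most $2n^2$, so the Li-Yau inequality \cite[Theorem 1.3]{LY} reads
\[
|\nabla\mu|^2/\mu\le2\cA\mu+Cn^2\mu/r .
\]
Choose compactly supported cutoffs $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$, and put $J=\int\chi^2|\nabla\mu|^2/\mu$. Multiplying by $\chi^2$ and integrating by parts gives $J\le4\|\nabla\chi\|_\infty\sqrt J+Cn^2/r$. In the limit we obtain $\int\sum_a|\dbar_a\mu|^2/\mu\le n^2\Phi$ for a suitable $C_0$.

Finally,
\[
\int\chi\mu\sum_a\dbar_a\partial_af=-\int\sum_a\partial_af\,\dbar_a(\chi\mu).
\]
The lemma follows from the Cauchy-Schwarz inequality and Fatou's lemma.
\end{proof}

\begin{prop}\label{prop:wegner}
Let $g$ and $\Phi$ be as in Lemma \ref{lem:ibp}. Let $z\ne0$ and $\eta>0$, and put
\[
M=g-z,\qquad p=\eta^2\tr(M^*M+\eta^2)^{-1},\qquad\kappa=\eta/|z| .
\]
Then
\begin{equation}\label{eq:wegner}
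\E p\le\frac4n+8\kappa^2+21(\kappa^2\Phi)^{1/3}.
\end{equation}
Suppose also that $\eta\le|z|/2$ and $5\eta|z|\le|1-z^2|$. Let $\sigma$ be the least singular value of $M$. For $\ell>0$ and $d=\min(|z|,|1-z^2|/\ell)$, we have
\begin{equation}\label{eq:least}
\PP\big(\sigma\le\eta,\ \|M\|\le\ell\big)\le96\,n^2d^{-2}\eta|z|\sqrt\Phi .
\end{equation}
\end{prop}

\begin{proof}
Let $f=\tr\log(M^*M+\eta^2)$, and set
\begin{gather*}
P=\eta^2(M^*M+\eta^2)^{-1},\qquad P'=\eta^2(MM^*+\eta^2)^{-1},\\
Q=g^*P'g,\qquad R=(M^*M+\eta^2)^{-1}M^* .
\end{gather*}
Then $\tr P=\tr P'=p$. Differentiating, we get $\partial_af=\tr(RgX_a)$ and $\dbar_aR=\eta^{-2}PX_a^*g^*P'$. Hence
\begin{equation}\label{eq:D}
D:=\eta^2\sum_a\dbar_a\partial_af=\sum_a\tr(PX_a^*QX_a)=\sum_a\big\|P'^{1/2}gX_aP^{1/2}\big\|_2^2\ge0 .
\end{equation}
We have $Rg=RM+zR$, with $\|RM\|\le1$ and $\|R\|_2^2\le p/\eta^2$. By \eqref{eq:bessel},
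\[
\sum_a|\partial_af|^2\le\frac4{n^2}\Big(1+\frac{|z|^2p}{\eta^2}\Big),
\]
which is bounded. Lemma \ref{lem:ibp} gives
\begin{equation}\label{eq:ED}
\E D\le2|z|^2\kappa\sqrt\Phi\,(\kappa^2+\E p)^{1/2}.
\end{equation}

We now bound $D$ from below in two ways. By \eqref{eq:magic1} and $0\le P\le I$, we have $D\ge(p-1/n)\tr Q$. Since $\|P'^{1/2}M\|\le\eta$,
\[
|z|^2p=\|P'^{1/2}(g-M)\|_2^2\le2\tr Q+2\eta^2 .
\]
Let $p_0=2/n+4\kappa^2$. If $p\ge p_0$, these two bounds give $D\ge|z|^2p^2/8$. Thus $D\ge|z|^2(p-p_0)_+^2/8$ always. If $\E p\ge2p_0$, then Jensen's inequality and \eqref{eq:ED} yield
\[
(\E p)^2/32\le2\kappa\sqrt\Phi\,(2\E p)^{1/2},
\]
so $\E p\le21(\kappa^2\Phi)^{1/3}$. This proves \eqref{eq:wegner}.

Next suppose that $\sigma\le\eta$ and $\|M\|\le\ell$. Choose unit vectors $v,v'$ with $Mv=\sigma v'$ and $M^*v'=\sigma v$, and let
\[
e=g^*v'=\bar zv'+\sigma v .
\]
The vectors $v$ and $v'$ are eigenvectors of $P$ and $P'$, respectively, with eigenvalue at least $\frac12$. So \eqref{eq:D} gives
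\[
D\ge\frac{S}{4n},\qquad\text{where }S:=\sum_a|e^*X_av|^2=v^*\Big(\sum_aX_a^*ee^*X_a\Big)v .
\]
For $\SU$ and $\Sp$, formula \eqref{eq:magic1} gives $S\ge\|e\|^2/(2n)\ge|z|^2/(8n)$.

For $\SO$, the same formula gives $S=\dist(\bar e,\C v)^2/n$, and we must show that $\bar e$ is not almost parallel to $v$. Here we use the group relation. Since $\bar e=g^\intercal\bar v'$ and $gg^\intercal=I$,
\[
M\bar e=\bar v'-z\bar e=(1-z^2)\bar v'-z\sigma\bar v .
\]
On the other hand, $\|M\bar e\|\le\ell\dist(\bar e,\C v)+\sigma\|e\|$. Therefore
\[
\ell\dist(\bar e,\C v)\ge|1-z^2|-\eta(2|z|+\eta)\ge\tfrac12|1-z^2| .
\]

In all three cases, $D\ge d^2/(32n^2)$ on the event in \eqref{eq:least}. By \eqref{eq:ED}, $\E D\le3\eta|z|\sqrt\Phi$. Markov's inequality completes the proof.
\end{proof}

\subsection{Convergence of the eigenvalues}\label{sec:eig}

\begin{prop}\label{prop:eig}
In both situations \textup{(i)} and \textup{(ii)}, $\Br(Y_N)\to\Br(y)$ weakly in probability.
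\end{prop}

\begin{proof}
Fix $\xi\ne0$ such that $1+\sqrt{r_\infty}\,\xi\notin\{0,-1\}$ and $\varphi(\log|y-\xi|)>-\infty$. Almost every $\xi\in\C$ qualifies. Put $z=1+\sqrt{r_N}\,\xi$, so that $A_NB_{r_N}-z=\sqrt{r_N}(Y_N-\xi)$. For large $N$, the numbers $|z|$ and $|1-z^2|/\sqrt{r_N}$ are bounded above and away from $0$.

Let $m_N$ be the singular value distribution of $Y_N-\xi$. Taking $\eta=h\sqrt{r_N}$ in \eqref{eq:wegner} gives
\begin{equation}\label{eq:count}
\E\,m_N([0,h])\le2\E p\le C(n^{-1}+h^{2/3}),\qquad0<h\le1 .
\end{equation}
Take $\eta=n^{-3}\sqrt{r_N}$ and $\ell=(L+|\xi|)\sqrt{r_N}$ in \eqref{eq:least}, with $L$ from Lemma \ref{lem:moments}. The right side is $O(1/n)$. So $m_N([0,n^{-3}])=0$ with probability tending to $1$. On that event, for fixed $h_0\in(0,1)$ and large $N$,
\[
\tr\log|Y_N-\xi|=\int\log\max(x,h_0)\,dm_N(x)-\int_{n^{-3}}^{h_0}m_N([0,h])\,\frac{dh}h .
\]
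By Lemma \ref{lem:moments}, the first term converges in probability to $\varphi(\log\max(|y-\xi|,h_0))$. By \eqref{eq:count}, the second integral has mean $O(n^{-1}\log n+h_0^{2/3})$. Letting $N\to\infty$ and then $h_0\to0$, we obtain
\[
\tr\log|Y_N-\xi|\longrightarrow\varphi(\log|y-\xi|)\qquad\text{in probability.}
\]

On $\{\|Y_N\|\le L\}$, the left side is the logarithmic potential of a probability measure on a fixed disc. It is therefore bounded in $L^2_{\rm loc}(d\xi)$ by a deterministic constant. By Fubini's theorem and uniform integrability, the convergence holds in $L^1_{\rm loc}(d\xi)$ in probability. Taking distributional Laplacians proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Apply Proposition \ref{prop:eig} with $r_N=1$.
\end{proof}

\section{Limit theorems for bounded relative Casimir}\label{sec:bounded}

In this section we prove part (I) of Theorem \ref{thm:main}. We first recall why the representations in question lie in tensor spaces of fixed order. Their characters then factorize, which reduces the problem to the previous section.

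\begin{lemma}\label{lem:char}
Suppose that $\dim\pi_N\to\infty$ and $k(\pi_N)\to k<\infty$. After passing to a subsequence, $\pi_N$ is a representation of a group in one of the families $\SO$, $\SU$, $\Sp$, with $n\to\infty$. Moreover, there are integers $k_\pm\ge0$ with $k_++k_-=k\ge1$ such that, for each $L$,
\begin{equation}\label{eq:char}
\tr\pi_N(h)=(\tr h)^{k_+}(\tr h^{-1})^{k_-}+O(1/n),
\end{equation}
uniformly over $h$ in the complexified group with $\|h^{\pm1}\|\le L$.
\end{lemma}

\begin{proof}
There are finitely many groups of each rank, and each has finitely many irreducible representations with $k(\pi)$ below a given bound. So the rank tends to infinity, and we may pass to one classical family. We use the inner products of Notation \ref{not:classical}. Then $c(\Ad)\to2$, so $c(\pi_N)\to k$. In terms of the highest weight $\lambda$,
\begin{equation}\label{eq:casimir}
c(\pi)=\frac1n\sum_i\lambda_i(n+1-\alpha-2i)+\frac1n\Big(\sum_i\lambda_i^2-\frac\delta n\Big(\sum_i\lambda_i\Big)^2\Big).
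\end{equation}
For $\SU$, normalize $\lambda\in\Z^n$ by $\lambda_{\lceil n/2\rceil}=0$. In all three families, each term of the first sum is then nonnegative, as is the second bracket.

It follows that $\sum_{i\le n/4}\lambda_i\le2c(\pi)$, and for $\SU$ also $\sum_{i\le n/4}|\lambda_{n+1-i}|\le2c(\pi)$. By monotonicity, for large $n$ the weight $\lambda$ is integral and $\sum_i|\lambda_i|$ is bounded. Along a subsequence, its positive and negative parts are fixed partitions $\lambda^\pm$ of sizes $k_\pm$, with $k_-=0$ except for $\SU$. By \eqref{eq:casimir}, $k=k_++k_-$.

Let $\mathsf e$ be the product of Young idempotents for $\lambda^+$ and $\lambda^-$, acting on $(\C^n)^{\otimes k_+}\otimes((\C^n)^*)^{\otimes k_-}$. The space of $\pi_N$ consists of the tensors in the range of $\mathsf e$ that are killed by all contractions \cite{GW,Koike}. It has codimension $O(n^{k-1})$ in that range. The action of $h$ on tensors has norm at most $L^k$, so
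\[
\Tr\pi_N(h)=\Tr(\mathsf e\,h)+O(n^{k-1}).
\]
Now $\mathsf e$ is a fixed combination of permutations, in which the identity has a coefficient $\mathsf e_1>0$. Every other permutation has at most $k-1$ cycles and contributes $O(n^{k-1})$. Hence
\[
\Tr\pi_N(h)=\mathsf e_1n^k(\tr h)^{k_+}(\tr h^{-1})^{k_-}+O(n^{k-1}).
\]
Dividing by the value at $h=I$ gives \eqref{eq:char}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\textup{(I)}]
It suffices to argue along the subsequences of Lemma \ref{lem:char}. We have $T_N=\pi_N(B)$, where $B=B_{r_N}$ and $r_N=1/c(\pi_N)\to1/k$. Write $b=b_{s/k,\tau/k}$ and $\beta=\Br(b)$. By Lemma \ref{lem:norm}, we may assume that $\|B^{\pm1}\|$ is bounded. Then Lemma \ref{lem:moments} extends to words containing inverses, by polynomial approximation.

For a word $\varepsilon$ in a letter and its adjoint, let $B^\varepsilon$ be its value at $B$. On $\SO(N,\C)$ we have $\tr(B^\varepsilon)^{-1}=\tr B^\varepsilon$. The limit $b$ is the same for all families, so $\varphi((b^\varepsilon)^{-1})=\varphi(b^\varepsilon)$. Hence, by \eqref{eq:char},
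\[
\tr T_N^\varepsilon=\tr\pi_N(B^\varepsilon)\longrightarrow\varphi(b^\varepsilon)^k\qquad\text{in probability.}
\]
These are the $*$-moments of $b^{\otimes k}$.

Let $h$ be a diagonal part of $B$. Then $h$ and $\pi_N(h)$ are normal, and they have the eigenvalues of $B$ and $T_N$, respectively. By Proposition \ref{prop:eig}, $\Br(h)\to\beta$ in probability, with supports in a fixed annulus. The orthogonal case shows that $\beta$ is invariant under $z\mapsto1/z$. So \eqref{eq:char} gives, for $p,q\ge0$,
\[
\int z^p\bar z^q\,d\Br(T_N)=\tr\pi_N\big(h^p(h^*)^q\big)\longrightarrow\Big(\int z^p\bar z^q\,d\beta\Big)^k\qquad\text{in probability.}
\]
The supports are bounded, so $\Br(T_N)\to\beta^{\circledast k}$. By (F3), this limit is $\Br(b^{\otimes k})$.
\end{proof}

\section{Limit theorems for unbounded relative Casimir}\label{sec:unbounded}

We now assume that $k(\pi_N)\to\infty$, which covers types (II) and (III). We first compute the limits of the $*$-moments and of the transform. We then compute the eigenvalues and compare the answers.

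\subsection{Moments and the Segal-Bargmann transform}\label{sec:moments}

Here we normalize so that $c(\pi)=1$, and we write $x_a=\pi(X_a)$. The map
\[
\Psi(A)=\sum_ax_a^*Ax_a
\]
is completely positive, unital, and trace preserving. So it contracts every norm $\|\cdot\|_p$. For $h\in K_\C$,
\[
\Psi(\pi(h))-\pi(h)=\Big(\sum_ax_a^*\,\pi\big((\Ad_h-1)X_a\big)\Big)\pi(h).
\]
The column $(x_a)_a$ is an isometry, so the bracket has operator norm at most $\|\Ad_h-1\|$. Therefore
\begin{equation}\label{eq:Psi}
\|\Psi(\pi(h))-\pi(h)\|_p\le\min\big(2,\|\Ad_h-1\|\big)\,\|\pi(h)\|_p .
\end{equation}

Let $\varepsilon$ be a word of length $m$ in $g^{\pm1},(g^*)^{\pm1}$, with total exponent $p$ in $g$ and $q$ in $g^*$. Put $F(g)=\pi(g^\varepsilon)$. By \eqref{eq:A} and \eqref{eq:letters}, $\frac12\cA F$ is a linear combination of terms
\begin{equation}\label{eq:terms}
\pi(h_1)\,\Psi(\pi(h_2))\,\pi(h_3),
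\end{equation}
where $g^\varepsilon=h_1h_2h_3$ is a splitting into subwords. The absolute values of the coefficients sum to at most $sm^2/2$, and the coefficients themselves sum to
\[
\gamma=spq-\tfrac12\zeta p^2-\tfrac12\bar\zeta q^2 .
\]
Note that $e^\gamma=\int z^p\bar z^q\,d\Lambda_s$.

\begin{lemma}\label{lem:error}
For every $(K,\pi)$, every even $m$, and $r\le1$,
\begin{equation}\label{eq:Lp}
\E\|\pi(B_r)^{\pm1}\|_m^m\le e^{sm^2/2}.
\end{equation}
Let $\cE(g)$ be the difference between a term \eqref{eq:terms} and $F(g)$. Then $\E\|\cE(B_r)\|_2^2$ is bounded by a constant depending only on $s$ and the length of the word. If $k(\pi_N)\to\infty$, it tends to $0$ for each $r\le1$.
\end{lemma}

\begin{proof}
Take the word $(g^*g)^{m/2}$, so that $\tr F=\|\pi(g)\|_m^m$. By H\"older's inequality and the contractivity of $\Psi$, the trace of each term \eqref{eq:terms} is at most $\tr F$ in modulus. Gronwall's inequality gives \eqref{eq:Lp}. The inverse is treated in the same way.

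By \eqref{eq:Psi},
\[
\|\cE\|_2\le\min\big(2,\|\Ad_{h_2}-1\|\big)\prod_{i=1}^3\|\pi(h_i)\|_6 .
\]
At $g=B_r$, the product has bounded moments of all orders, by \eqref{eq:Lp}. It remains to show that $\|\Ad_{B_r}-1\|\to0$ in probability, since the same then holds for every fixed word.

Passing to subsequences, we may assume that $K$ is fixed or that it runs through a classical family with $n\to\infty$. Use a fixed inner product in the first case, and that of Notation \ref{not:classical} in the second. The time becomes $r/c(\pi_N)$, which tends to $0$. The claim follows from continuity of paths in the first case and from Lemma \ref{lem:norm} in the second.
\end{proof}

\begin{proof}[Proof of the statements on $*$-moments in Theorem \ref{thm:main}\,\textup{(II)} and \textup{(III)}]
By It\^o's formula,
\[
e^{-\gamma}\tr F(B_1)=1+\int_0^1e^{-\gamma r}\tr\big(\tfrac12\cA F-\gamma F\big)(B_r)\,dr+\mathcal M,
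\]
where $\mathcal M$ is a stochastic integral with mean zero. By Lemma \ref{lem:error}, the time integral tends to $0$ in $L^2$. Hence $\E\tr F(B_1)\to e^\gamma$.

By \eqref{eq:index} and Bessel's inequality, $\sum_a|\tr(x_aA)|^2\le\|A\|_2^2/\dim\kk$. With \eqref{eq:Lp}, this gives $\E|\mathcal M|^2=O(1/\dim\kk)$. So the convergence holds in probability when the rank diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SB}]
By \eqref{eq:letters}, the holomorphic function $\cE_N=(\Delta+m^2)F_N$ is a fixed linear combination of differences of the kind in Lemma \ref{lem:error}. Duhamel's formula gives
\[
e^{\tau\Delta/2}F_N-e^{-\tau m^2/2}F_N=\frac\tau2\int_0^1e^{-\theta\tau m^2/2}\,e^{(1-\theta)\tau\Delta/2}\cE_N\,d\theta .
\]
For $0<\theta\le1$ we have $|s-\theta\tau|<s$. Applying \eqref{eq:isometry} twice,
\[
\|e^{(1-\theta)\tau\Delta/2}\cE_N\|_{L^2(\mu_{s,\tau})}=\|e^{-\theta\tau\Delta/2}\cE_N\|_{L^2(\rho_s)}=\|\cE_N\|_{L^2(\mu_{s,\theta\tau})}.
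\]
By Lemma \ref{lem:error}, the right side is bounded uniformly in $\theta$ and tends to $0$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Eigenvalues in growing rank}

\begin{proof}[End of the proof of Theorem \ref{thm:main}\,\textup{(II)}]
We may assume that $K_N$ is the universal cover of a group in one classical family. Use the inner product of Notation \ref{not:classical}, and put $r=1/c(\pi_N)$, so that $r\to0$. Then $T_N=\pi_N(\widetilde B_r)$, where $\widetilde B$ is the lift of the matrix process $B$.

We work on the event of Lemma \ref{lem:norm}. There, the principal logarithm of $B$ is a continuous path in $\kk_\C$ up to time $r$. For $\SO$ and $\Sp$, this follows from $B^\#=B^{-1}$. For $\SU$, the unnormalized trace of the logarithm is continuous and lies in $2\pi i\Z$, so it vanishes. By uniqueness of lifts, $\widetilde B_r=\exp(\log B_r)$.

Let $H$ be a diagonal part of $\log B_r$. The eigenvalues of $T_N$ are the exponentials of those of $\pi_N(H)$. By (F2), it suffices to show that $\Br(\pi_N(H))$ converges in probability to the centered Gaussian law with the covariance of $\Xi$.

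Fix $\xi\in\C\setminus\{0\}$, and write $\xi H=H_1+iH_2$ with $H_1,H_2\in\ttt$. In any representation, the eigenvalues of $H_1$ are the numbers $i\Imag(\xi z)$, where $z$ runs over the eigenvalues of $H$. Therefore
\begin{equation}\label{eq:cf}
\int e^{i\Imag(\xi z)}\,d\Br(\pi_N(H))(z)=\phi_N(H_1),\qquad\text{where }\phi_N(X):=\tr e^{\pi_N(X)} .
\end{equation}
The function $\phi_N$ on $\kk$ is $\Ad$-invariant and bounded by $1$. Applying \eqref{eq:index} to $\pi_N$ and to the defining representation, we get
\begin{equation}\label{eq:lip}
|\phi_N(X)-\phi_N(X')|\le\|\pi_N(X-X')\|_2=\frac{\|X-X'\|_2}{\sqrt{c_0r}},\qquad X,X'\in\kk .
\end{equation}
This bound depends on $\pi_N$ only through $r$.

In the defining representation, the eigenvalues of $H/\sqrt r$ differ by $O(\sqrt r)$ from those of $(B_r-I)/\sqrt r$. By Proposition \ref{prop:eig} in situation (ii), and by (F2), their distribution converges in probability to the law of $\Xi$. Hence the Hermitian matrix $H_1/(i\sqrt r)$ is bounded, and its spectral distribution converges in probability to the semicircle law of variance
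\[
v=\E\big(\Imag(\xi\Xi)\big)^2 .
\]

Now let $\widetilde U$ be an independent Brownian motion on the compact group $K_N$, with parameters $(v,0)$ in place of $(s,\tau)$. Let $U$ be its image in the matrix group. Since $rc(\pi_N)=1$,
\begin{equation}\label{eq:exact}
\E\tr\pi_N(\widetilde U_r)=e^{-v/2}.
\end{equation}
As before, with probability tending to $1$ we have $\widetilde U_r=\exp X$, where $X=\log U_r\in\kk$. By Lemmas \ref{lem:norm} and \ref{lem:moments}, the matrix $X/(i\sqrt r)$ is bounded, and its spectral distribution converges to the same semicircle law.

Conjugate $X$ into $\ttt$, and use the Weyl group to order the coordinates of both $X$ and $H_1$. Their distance in $\|\cdot\|_2$ is then the quadratic Wasserstein distance between their spectral distributions. For $\SO(N)$ with $N$ even, one coordinate may keep the wrong sign, which adds $O(\sqrt{r/n})$. So the distance is $o(\sqrt r)$ in probability. By \eqref{eq:lip},
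\[
\phi_N(H_1)-\tr\pi_N(\widetilde U_r)\longrightarrow0\qquad\text{in probability.}
\]
Both terms are bounded, and $\widetilde U$ is independent of $H$. Averaging over $\widetilde U$ and using \eqref{eq:exact} gives $\phi_N(H_1)\to e^{-v/2}$ in probability.

By \eqref{eq:cf}, the characteristic function of $\Br(\pi_N(H))$ converges in probability, at every point, to that of the required Gaussian law. This implies weak convergence in probability.
\end{proof}

\subsection{Eigenvalues in fixed rank}

Fix $K$ and an inner product, and extend the latter bilinearly to $\kk_\C$. We write weights as $i\langle\omega,\cdot\rangle$ with $\omega\in\ttt$. Let $\lambda_N$ be the highest weight of $\pi_N$, and suppose that $\lambda_N/|\lambda_N|\to\lambda_\infty$. For $H\in\ttt_\C$, define
\begin{equation}\label{eq:nuH}
\nu_H=\text{the law of }\exp\big(i\langle\Ad_u\lambda_\infty,H\rangle\big),\qquad u\text{ Haar distributed on }K .
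\end{equation}
In Theorem \ref{thm:main}\,(III), $H$ is a diagonal part of the Gaussian element $W_1\in\kk_\C$.

\begin{proof}[End of the proof of Theorem \ref{thm:main}\,\textup{(III)}]
Let $\varrho$ be the half-sum of the positive roots, and put $r=1/c(\pi_N)$. Since $c(\pi_N)=\langle\lambda_N,\lambda_N+2\varrho\rangle\to\infty$, we have $\sqrt r\,\lambda_N\to\lambda_\infty$. Kirillov's character formula \cite{Kirillov} states that, for $X\in\kk$ near $0$,
\[
j(X)\tr e^{\pi_N(X)}=\int_Ke^{i\langle\Ad_u(\lambda_N+\varrho),X\rangle}\,du,
\]
where $j$ is continuous, independent of $N$, and satisfies $j(0)=1$. Hence the weights of $\pi_N$, multiplied by $\sqrt r$, converge in distribution to the projection of $\Ad_u\lambda_\infty$ onto $\ttt$.

The element $r^{-1/2}\log B_r$ converges in law to $W_1$. The diagonal part is a continuous function on $\kk_\C$, modulo the Weyl group. It follows that $\Br(T_N)$ converges in law to $\nu_H$.

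To prove the strict inequality, put
\[
\psi(X)=\int_Ke^{-2\langle\Ad_u\lambda_\infty,X\rangle}\,du,\qquad X\in\kk .
\]
This function is $\Ad$-invariant. It is strictly convex, because the orbit of $\lambda_\infty$ spans the simple algebra $\kk$. Write $W_1=W'+iW''$ and $H=H'+iH''$, with all four parts in $\kk$. Then $\int|z|^2\,d\nu_H=\psi(H'')$.

After conjugating by an element of $K$, we have $W_1=H+Z_+$. The average of the conjugates of $W''$ under the maximal torus is then $H''$. So $\psi(H'')<\psi(W'')$ unless $W''=H''$. In that case the nilpotent element $Z_+$ lies in $\kk$, so it vanishes and $[W',W'']=0$. This event has probability zero, since $W_1$ has a density.

The coordinates of $W''$ are independent Gaussians of variance $\Real\tau/2$. Therefore
\[
\E\int|z|^2\,d\nu_H<\E\psi(W'')=e^{\Real\tau}=\int|z|^2\,d\Lambda_s .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
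Suppose that $k(\pi_N)$ is bounded. Every subsequence has a further subsequence of type (I). By \eqref{eq:Lp}, the $*$-moments converge along it in expectation as well. So $x$ has the $*$-moments of the bounded operator $b_{s/k,\tau/k}^{\otimes k}$, and hence the same Brown measure. Part (I) gives $\E\Br(T_N)\to\Br(x)$.

Suppose that $k(\pi_N)$ is unbounded. Then there is a subsequence of type (II) or (III), so $x$ has the $*$-moments of a normal operator with law $\Lambda_s$. In particular $\varphi((x^*x-xx^*)^2)=0$. Thus $x$ is normal, and
\[
\int|z|^2\,d\Br(x)=\varphi(x^*x)=e^{\Real\tau}.
\]
Along the subsequence, $\E\Br(T_N)$ converges weakly to $\Lambda_{s'}$ or to $\E\nu_H$. We have $\int|z|^2\,d\Lambda_{s'}=e^{\Real\tau-(s-s')}<e^{\Real\tau}$, and part (III) gives the same strict inequality for $\E\nu_H$. In neither case is the limit $\Br(x)$.
\end{proof}

\end{document}
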